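\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mT}{\mathbb T}
\newcommand{\mD}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ko}{\mathcal K^{\rm o}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\1}{\mathbf 1}
\newcommand{\dif}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
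\allowdisplaybreaks

\begin{document}
\title[A sharp Kato criterion for kinetic SDEs]
{Kinetic SDEs with drifts in Kato's class: unconditional uniqueness and a sharp criterion for heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetic SDEs with H\"older diffusion whose drift is the sum of a Lipschitz part and a singular part. We measure the singular part by a forward and a backward Kato norm, both built from the velocity gradient of the unperturbed heat kernel. If the forward norm is less than one, then weak existence holds, and so does uniqueness among all weak solutions. If the backward norm is less than one, then two-sided Gaussian estimates hold. This covers the whole Kato class, taken along the flow, removes the extra integrability assumed by Ren and Zhang, and answers their question on absolute continuity. Conversely, Gaussian estimates that are uniform over all drifts with a given majorant force the backward norm of the majorant to be finite. Counterexamples show that a finite norm is not sufficient, and that the Kato class has to follow the flow.
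\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the weak well-posedness and the transition density of the kinetic SDE
\begin{equation}\label{SDE}
\dif X^1_t=b(t,\bX_t)\dif t+\sqrt2\,\sigma(t,\bX_t)\dif W_t,\qquad \dif X^2_t=X^1_t\dif t .
\end{equation}
Here $\bX=(X^1,X^2)$ takes values in $\R^{2d}$, $W$ is a $d$-dimensional Brownian motion, and $b$, $\sigma$ are Borel functions on $\R\times\R^{2d}$ with values in $\R^d$ and $\R^d\otimes\R^d$. Coefficients given only for $t\ge0$ are extended by $b=0$, $\sigma=\mathbb I$.

Weak well-posedness for drifts in subcritical Lebesgue spaces is due to Chaudru de Raynal and Menozzi \cite{CM22}. Two-sided Gaussian estimates were proved in \cite{DM10} for Lipschitz drifts, and in \cite{CMPZ23} for Lipschitz plus bounded drifts. The work closest to the present one is that of Ren and Zhang \cite{RZ}, who add a singular drift $b_1$ from a kinetic version of the parabolic Kato class of Q.~S.~Zhang \cite{Zh97}. Their Theorem~1.4 asserts uniqueness among solutions with absolutely continuous marginals. It asserts Gaussian estimates under the further condition that $|b_1|^\gamma$ has finite Kato norms for some $\gamma>1$. One motivation is the particle system
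\begin{equation}\label{PS}
\ddot X^i_t=\sum_{j\ne i}F_{ij}(X^i_t-X^j_t)-\varkappa\dot X^i_t+\sqrt{2\nu}\,\dot W^i_t,\qquad i=1,\dots,M,
\end{equation}
in $\R^d$, which they treat for $|F_{ij}(w)|\lesssim|w|^{1-\alpha}$ with $1<\alpha<4/3$.

Later work has gone in other directions. Menozzi and Pagliarani \cite{MP26} obtain Gaussian estimates for distributional drifts of regularity greater than $-1/2$, which is a strictly subcritical condition. Jabir, Kinzebulatov and Yue \cite{JKY26} treat additive noise and small critical Morrey drifts; they prove existence, and uniqueness among solutions satisfying Krylov estimates. Kinetic Kato classes also appear in \cite{HZZ26,RYZ26}, and the condition on $|b_1|^\gamma$ is still imposed for the density results of \cite{RYZ26}. Our purpose is to remove both restrictions of \cite{RZ}, and to find out which size condition on $b_1$ Gaussian estimates really require.

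\begin{definition}
A weak solution of \eqref{SDE} starting at time $s$ is a continuous adapted process $(\bX_t)_{t\ge s}$, together with a Brownian motion $W$ on the same stochastic basis, such that $\int_s^t|b(r,\bX_r)|\dif r<\infty$ a.s.\ for all $t>s$ and \eqref{SDE} holds. Uniqueness means uniqueness in law.
\end{definition}

Nothing is required of the marginals. Our standing assumption is the following.

\smallskip\noindent
{\bf (H)} We have $b=b_0+b_1$, and there are $\kappa_0\ge1$, $\gamma_0\in(0,1)$ such that for all $t,\bx,\by$ and $\xi\in\R^d$,
\begin{gather*}
\kappa_0^{-1}|\xi|^2\le|\sigma(t,\bx)\xi|^2\le\kappa_0|\xi|^2,\qquad
|\sigma(t,\bx)-\sigma(t,\by)|\le\kappa_0\big(|x_1-y_1|^{\gamma_0}+|x_2-y_2|^{\gamma_0/3}\big),\\
|b_0(t,0)|\le\kappa_0,\qquad |b_0(t,\bx)-b_0(t,\by)|\le\kappa_0|\bx-\by|.
\end{gather*}

Put $\Theta:=(d,\gamma_0,\kappa_0)$ and $B_0(t,\bx):=(b_0(t,\bx),x_1)$. Let $\theta_{t,s}$, $s,t\in\R$, be the flow of $B_0$ from time $s$ to time $t$. With $\mT_t\bx:=(t^{-1/2}x_1,t^{-3/2}x_2)$, set
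$$
\ell(s,\bx;t,\by):=|\mT_{t-s}(\theta_{t,s}\bx-\by)|,\qquad
g_\lambda(s,\bx;t,\by):=(t-s)^{-2d}\e^{-\lambda\ell(s,\bx;t,\by)^2}.
$$
By Gaussian estimates for a density $p$ we mean that, for some $C\ge1$ and $\lambda\in(0,1)$,
\begin{equation}\label{G}
C^{-1}g_{1/\lambda}\le p\le Cg_\lambda\quad\text{on }\ \mD_T:=\{(s,\bx;t,\by):0<t-s\le T\}.
\end{equation}

Let $p_0$ be the transition density for $b_1=0$, and let $k(s,\bx;t,\by):=\nabla_{x_1}p_0(s,\bx;t,\by)$. The \emph{forward} and \emph{backward Kato norms} of a Borel function $V\ge0$ are
\begin{align*}
\cN^+(V;\delta)&:=\sup_{s,\bx}\int_s^{s+\delta}\!\!\int|k(s,\bx;r,\bz)|V(r,\bz)\,\dif\bz\dif r,\\
\cN^-(V;\delta)&:=\sup_{t,\by}\int_{t-\delta}^t\int V(r,\bz)|k(r,\bz;t,\by)|\,\dif\bz\dif r.
\end{align*}
Define $K^\pm_\lambda(V;\delta)$ in the same way, with the kernel $(t-s)^{-1/2}g_\lambda(s,\bx;t,\by)$ in place of $|k(s,\bx;t,\by)|$. \emph{Kato's class} $\Ko$ consists of those $V$ for which $K^\pm_\lambda(V;\delta)\to0$ as $\delta\to0$, for both signs and all $\lambda>0$. By Theorem \ref{CMPZ} below, $\cN^\pm(V;\delta)\le CK^\pm_\lambda(V;\delta)$ for $\delta\le1$, with $C,\lambda$ depending only on $\Theta$.

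\begin{remark}\label{static}\rm
In \cite{RZ} (we refer to the arXiv version) the Kato class is written with a Gaussian whose centre does not move. Up to a constant factor, the norm used there is
$$
K^{\rm st}_\lambda(V;\delta):=\sup_{t,\bx,\pm}\int_0^\delta\!\!\int r^{-\frac12-2d}\e^{-\lambda|\mT_r\by|^2}V(t\pm r,\bx+\by)\,\dif\by\dif r.
$$
What the proofs of \cite[Lemmas 2.9 and 3.2]{RZ} control is $K^\pm_\lambda$. They pass to $K^{\rm st}_\lambda$ by replacing the point $\theta_{r,s}\bx$, which depends on the integration variable $r$, by a fixed point. Theorem \ref{Counter}(b) shows that this step cannot be repaired, so the hypotheses of \cite[Theorem 1.4]{RZ} have to be read with $K^\pm_\lambda$. The examples in \cite{RZ} are not affected; see Corollary \ref{Ex}.
\end{remark}

Our main result is the following.

\begin{theorem}\label{Main}
Assume {\bf (H)} and put $V:=|b_1|$. Let $\delta>0$ and $0<N<1$.
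\begin{enumerate}[(i)]
\item For every weak solution of \eqref{SDE}, the law of $\bX_t$ is absolutely continuous for almost every $t$.
\item If $\cN^+(V;\delta)\le N$, then for each $(s,\bx)$ there is a unique weak solution with $\bX_s=\bx$.
\item If $\cN^-(V;\delta)\le N$, then for each $(s,\bx)$ there is a weak solution with $\bX_s=\bx$ such that every $\bX_t$, $t>s$, has a density $p(s,\bx;t,\cdot)$, and \eqref{G} holds for every $T$ and almost every $\by$.
\item If both conditions hold, then $p$ has a version which satisfies \eqref{G} everywhere, is locally Lipschitz in $x_1$, and obeys, for almost every $x_1$,
\begin{equation}\label{Grad}
|\nabla_{x_1}p(s,\bx;t,\by)|\le C(t-s)^{-1/2}g_\lambda(s,\bx;t,\by)\quad\text{on }\mD_T.
\end{equation}
\end{enumerate}
The exponent $\lambda$ depends only on $\Theta,T,N$, and $C$ depends in addition on $\delta$. In particular, all these conclusions hold whenever $|b_1|\in\Ko$, with $\lambda=\lambda(\Theta,T)$.
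\end{theorem}

Part (i) needs no condition on $b_1$ and answers the question in \cite[Remark 1.2]{RZ}. ``Almost every'' cannot be replaced by ``every'', as the Brownian bridge drift $b=-x_1(1-t)^{-1}\1_{t<1}$ shows. The threshold one is familiar from Miyadera perturbations by potentials \cite{SV99}; see also \cite{LS00} for non-degenerate equations with singular lower order terms. The next result shows that $\cN^-$ is exactly the right quantity. For potentials, characterizations in this spirit are given in \cite{BDS19}.

\begin{theorem}\label{Char}
Let $\sigma,b_0$ satisfy {\bf (H)} and let $V\ge0$ be Borel. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cN^-(V;\delta)<\infty$ for some $\delta>0$.
\item There are $\eps,C,\lambda>0$ such that \eqref{G} holds on $\mD_1$ for every bounded $b_1$ with $|b_1|\le\eps V$.
\end{enumerate}
\end{theorem}

One might hope that the maximum principle makes smallness unnecessary, so that $\eps$ could be dropped. This is false.

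\begin{theorem}\label{Counter}
Let $d=1$, $\sigma=1$ and $b_0=0$.
\begin{enumerate}[(a)]
\item There is a drift $b=b(t,x_1)\ge0$ with $K^\pm_\lambda(b;1)+K^{\rm st}_\lambda(b;1)<\infty$ for all $\lambda>0$, and hence with $\cN^\pm(b;1)<\infty$, for which weak uniqueness fails and each of the two inequalities in \eqref{G} fails.
\item There are a drift $b$ and $\gamma>1$ with $K^{\rm st}_\lambda(|b|^\gamma;1)<\infty$ for all $\lambda>0$, and two weak solutions from the same point that have different laws. Both violate the upper bound in \eqref{G}.
\end{enumerate}
\end{theorem}

Theorem \ref{Main} also reaches the critical scaling. Below, $L^{q,1}$ is the Lorentz space.

\begin{corollary}\label{Ex}
Assume {\bf (H)}. Then $|b_1|\in\Ko$ in each of the following cases:
\begin{enumerate}[(1)]
\item $b_1\in L^q_tL^{p_1}_{x_1}L^{p_2}_{x_2}$ with $\frac2q+\frac d{p_1}+\frac{3d}{p_2}<1$;
\item $b_1\in L^{q,1}_tL^{p_1}_{x_1}L^{p_2}_{x_2}$ with $\frac2q+\frac d{p_1}+\frac{3d}{p_2}=1$ and $q<\infty$;
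\item $b_1$ does not depend on $t$, and for some $\gamma>1$, $K_\lambda^{\rm st}(|b_1|^\gamma;1)<\infty$ for all $\lambda>0$.
\end{enumerate}
Moreover, for every $M$, all conclusions of Theorem \ref{Main} hold for \eqref{PS} if $F_{ij}\in L^{3d,1}(\R^d)+L^\infty(\R^d)$.
\end{corollary}

For instance, forces of size $|w|^{-1/3}\log^{-\beta}(\e+1/|w|)$ with $\beta>1$ are allowed. No power $\gamma>1$ of this function has finite Kato norm.

\begin{remark}\rm
We do not determine the largest number that can replace the threshold one; Theorem \ref{Counter}(a) shows that it is finite. Nor do we decide whether $\cN^-<1$ alone gives uniqueness. Theorem \ref{Char} is about the size of the drift. An individual drift with cancellations may have Gaussian estimates although $\cN^-(|b_1|;\delta)=\infty$.
\end{remark}

The paper is arranged as follows. Section 2 shows that either Kato norm controls a Morrey norm, and that the norms change little under slowly varying exponential weights. Section 3 establishes Duhamel's formula for arbitrary weak solutions. In Section 4 we prove Theorem \ref{Main}(i) and (ii) by an $L^1$ argument for the forward equation.

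Section 5 contains the heat kernel estimates. In \cite{RZ} the Gaussian exponent deteriorates at each step of the perturbation series, so the series is truncated, and the remainder is what requires $\gamma>1$. We never convolve Gaussian majorants repeatedly. We use $L^\infty$ contractions with exponential weights, following an idea of Davies \cite{Da87}. For the lower bound, the perturbation need not be small compared with $p_0$, and we use instead that \emph{all} nearby drifts have nonnegative densities. Section 6 proves Theorems \ref{Char} and \ref{Counter}.

Throughout, {\bf (H)} is in force and $T\ge1$ is fixed. Unless stated otherwise, $c,C,\lambda$ are positive constants that depend only on $\Theta,T,N$ and may change from line to line.

\section{Preliminaries}

We will often use that
\begin{equation}\label{scale}
|\mT_H\bx|\le\sqrt{h/H}\,|\mT_h\bx|,\qquad 0<h\le H.
\end{equation}
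By {\bf (H)}, $|\mT_H(B_0(t,\bx)-B_0(t,\by))|\le(\kappa_0(1+H)+H^{-1})|\mT_H(\bx-\by)|$. So Gronwall's inequality gives $c_0=c_0(\Theta,T)\ge1$ such that
\begin{equation}\label{flow}
|\mT_H(\theta_{t,s}\bx-\theta_{t,s}\by)|\le c_0|\mT_H(\bx-\by)|,\qquad |t-s|\le H\le T.
\end{equation}
In particular $\ell(s,\bx;t,\by)\asymp|\mT_{t-s}(\bx-\theta_{s,t}\by)|$ on $\mD_T$. Thus the integrals of $g_\lambda$ in $\bx$ and in $\by$ are both bounded above and below.

We rely on the following case of \cite[Theorems 1.1 and 1.4]{CMPZ23}.

\begin{theorem}\label{CMPZ}
Let $v$ be bounded and Borel. Then \eqref{SDE} with $b=b_0+v$ is weakly well-posed. It has a transition density $p^v$, continuous in $(\bx,\by)$, which satisfies \eqref{G} and \eqref{Grad} with constants depending only on $\Theta,T,\|v\|_\infty$. For $v=0$ one also has $|\nabla^2_{x_1}p_0|\le C(t-s)^{-1}g_\lambda$ on $\mD_T$.
\end{theorem}

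The estimates in \cite{CMPZ23} are centred at the flow of a mollified drift. By Gronwall's inequality, that flow is at bounded distance from $\theta_{t,s}$ in the norm $|\mT_{t-s}\cdot|$, so only the constants change. We write $P^v_{s,t}$ for the transition operators. Note that $\int k\,\dif\by=0$. Differentiating the Chapman--Kolmogorov equation shows that $k$ is continuous in $\by$.

The kernel $k$ may vanish at some points, but it is not small on average.

\begin{lemma}\label{nondeg}
There are $\delta_0\in(0,1]$ and $R,c>0$, depending only on $\Theta$, such that for $0<t-s\le\delta_0$,
$$
\inf_\bx\int|k|\1_{\{\ell\le R\}}\dif\by\ge c(t-s)^{-1/2},\qquad
\inf_\by\int|k|\1_{\{\ell\le R\}}\dif\bx\ge c(t-s)^{-1/2},
$$
where $k$ and $\ell$ are evaluated at $(s,\bx;t,\by)$.
\end{lemma}
\begin{proof}
Take the divergence in $x_1$ of $\int y_1p_0\,\dif\by=x_1+\int_s^tP^0_{s,r}b_0(r,\cdot)(\bx)\dif r$ and use $\int k\,\dif\by=0$. This gives
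$$
\int k\cdot(\by-\theta_{t,s}\bx)_1\dif\by=d+\int_s^t\!\!\int k(s,\bx;r,\bz)\cdot\big(b_0(r,\bz)-b_0(r,\theta_{r,s}\bx)\big)\dif\bz\dif r=d+O(t-s).
$$
Next, integration by parts and the lower bound for $p_0$ give
$$
\int k\cdot(\bx-\theta_{s,t}\by)_1\dif\bx=-d\int p_0\,\dif\bx\le-c.
$$
So for small $t-s$, the integrals of $\sqrt{t-s}\,\ell|k|$ in $\by$ and in $\bx$ are both bounded below. By \eqref{Grad} for $p_0$, the set $\{\ell>R\}$ contributes at most half of this lower bound when $R$ is large.
\end{proof}

Since $\cN^\pm(V;\delta)$ increases with $\delta$, we assume from now on that $\delta\le\delta_0$.

\begin{lemma}\label{Morrey}
Suppose that $\cN^+(V;\delta)\le1$ or $\cN^-(V;\delta)\le1$. Then for all $\mu>0$ and $0<t-s\le\delta$,
\begin{equation}\label{M}
\int_s^t\!\!\int\big[g_\mu(s,\bx;r,\bz)+g_\mu(r,\bz;t,\by)\big]V(r,\bz)\,\dif\bz\dif r\le C_\mu\sqrt{t-s}.
\end{equation}
The left-hand side is also bounded on $\mD_T$, by a constant that depends in addition on $\delta$.
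\end{lemma}
\begin{proof}
Let $I$ be an interval of length $h\le\delta/2$, and let $\zeta_r$ be any trajectory of the flow $\theta$. We claim that
\begin{equation}\label{cyl}
\int_I\int\e^{-\mu|\mT_h(\bz-\zeta_r)|^2}V(r,\bz)\,\dif\bz\dif r\le C_\mu h^{2d+1/2}.
\end{equation}
Suppose that $\cN^-(V;\delta)\le1$, and put $t_*:=h+\sup I$, so that $h\le t_*-r\le2h$ for $r\in I$. If $\ell(r,\bz;t_*,\by)\le R$, then $|\mT_h(\by-\zeta_{t_*})|\le C+C|\mT_h(\bz-\zeta_r)|$ by \eqref{flow}. Lemma \ref{nondeg} therefore yields
$$
\e^{-\mu|\mT_h(\bz-\zeta_r)|^2}\le C_\mu\sqrt h\int|k(r,\bz;t_*,\by)|\,\e^{-c\mu|\mT_h(\by-\zeta_{t_*})|^2}\dif\by.
$$
Multiply by $V$ and integrate in $(r,\bz)$ first. This gives \eqref{cyl}. If $\cN^+(V;\delta)\le1$, argue in the same way with $s_*:=\inf I-h$, the kernel $|k(s_*,\bx;r,\bz)|$, and the second bound of Lemma \ref{nondeg}.

For the first term in \eqref{M}, apply \eqref{cyl} with $\zeta_r=\theta_{r,s}\bx$ on the intervals $[s+h_j,s+2h_j]$, where $h_j=2^{-j}(t-s)$, $j\ge1$. The $j$th interval contributes at most $C_\mu\sqrt{h_j}$. For the second term use $\zeta_r=\theta_{r,t}\by$ and the intervals $[t-2h_j,t-h_j]$. When $\delta<t-s\le T$, cover the remaining times by finitely many intervals of length $\delta/2$.
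\end{proof}

We now introduce the weights. Let $I$ be a closed interval of length $H\le T$, let $t_0\in I$, $\bx_0\in\R^{2d}$, and let $n\in\mathbb N$ satisfy $h:=H/n\le\delta$. For $r\in I$ put
\begin{equation}\label{phi}
\phi(r,\bz):=\eta\sqrt n\,|\mT_H(\theta_{t_0,r}\bz-\bx_0)|.
\end{equation}

\begin{lemma}\label{weight}
There is $\eta=\eta(\Theta,T,N)>0$ with the following properties. Whenever $s,t\in I$ and $0<t-s\le h$, we have $|\phi(s,\bx)-\phi(t,\by)|\le\ell(s,\bx;t,\by)$, and
\begin{align}
\int_s^t\!\!\int V(r,\bz)|k(r,\bz;t,\by)|\e^{\phi(r,\bz)-\phi(t,\by)}\dif\bz\dif r&\le\tfrac{1+N}2\quad\text{if }\cN^-(V;\delta)\le N,\label{W-}\\
\int_s^t\!\!\int|k(s,\bx;r,\bz)|V(r,\bz)\e^{\phi(r,\bz)-\phi(s,\bx)}\dif\bz\dif r&\le\tfrac{1+N}2\quad\text{if }\cN^+(V;\delta)\le N.\label{W+}
\end{align}
\end{lemma}
\begin{proof}
The function $\phi$ is constant along the flow. Hence, by \eqref{flow} and \eqref{scale},
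$$
a:=|\phi(s,\bx)-\phi(t,\by)|\le c_0\eta\sqrt{(t-s)/h}\;\ell(s,\bx;t,\by).
$$
Take $\eta\le1/c_0$. From $\e^a\le1+a\e^a$ and \eqref{Grad} for $p_0$, we get $|k|\e^a\le|k|+C\eta h^{-1/2}g_{\lambda/2}$. By \eqref{M}, each of the two integrals is at most $N+C\eta$ under the stated condition. Now choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ex}, given Theorem \ref{Main}]
Let $V=|b_1|$ and
$$
m_\lambda(r,t):=\sup_\bx\int r^{-2d}\e^{-\lambda|\mT_r\by|^2}V(t,\bx+\by)\dif\by.
$$
By \eqref{flow}, it suffices to show that $\sup_t\int_0^\delta r^{-1/2}m_\lambda(r,t\pm r)\dif r\to0$ for every $\lambda$. Constants in this proof may depend on $\lambda$ and $b_1$.

In cases (1) and (2), H\"older's inequality gives $m_\lambda(r,t)\le Cr^{-d/(2p_1)-3d/(2p_2)}\Phi(t)$, where $\Phi(t)$ is the spatial norm of $V(t,\cdot)$. Case (1) follows by H\"older's inequality in time. In case (2), the Hardy--Littlewood rearrangement inequality bounds the integral by $C\int_0^\delta r^{1/q-1}\Phi^*(r)\dif r$, which tends to zero.

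In case (3), restrict the time integral in $K^{\rm st}_\lambda(V^\gamma;1)$ to $[r,2r]$. This gives
$$
\sup_\bx\int r^{-2d}\e^{-\lambda|\mT_r\by|^2}V^\gamma(\bx+\by)\dif\by\le Cr^{-1/2},
$$
so $m_\lambda\le Cr^{-1/(2\gamma)}$, which is enough.

For \eqref{PS}, put the friction in $b_0$. Bounded terms belong to $\Ko$, so consider $V=U(x_2^i-x_2^j)$ with $U\in L^{3d,1}$. Let $U^*$ be the symmetric decreasing rearrangement of $U$. Then $m_\lambda\le C\int r^{-3d/2}\e^{-c|w|^2/r^3}U^*(w)\dif w$, and
$$
\int_0^\infty r^{-1/2}m_\lambda\,\dif r\le C\int U^*(w)|w|^{\frac13-d}\dif w\le C\|U\|_{L^{3d,1}}.
$$
So the integral over $(0,\delta)$ tends to zero.
\end{proof}

\section{Duhamel's formula for arbitrary weak solutions}

The first lemma makes no assumption on $b_1$ or on the marginals of the solution.

\begin{lemma}\label{Ito}
Let $\bX$ be a weak solution starting at time $s$, with any initial law, and let $t\in(s,s+T]$. Let $\tau\ge s$ be a stopping time with $\E\int_s^{t\wedge\tau}|b_1|(r,\bX_r)\dif r<\infty$. For $\varphi\in C_c^\infty(\R^{2d})$, the function $u(r,\cdot):=P^0_{r,t}\varphi$ satisfies
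\begin{equation}\label{D0}
\E u(t\wedge\tau,\bX_{t\wedge\tau})=\E u(s,\bX_s)+\E\int_s^{t\wedge\tau}(b_1\cdot\nabla_{x_1}u)(r,\bX_r)\dif r.
\end{equation}
\end{lemma}
\begin{proof}
Mollify $\sigma$ and $b_0$ in space. The resulting $\sigma^n,b_0^n$ converge uniformly to $\sigma,b_0$, and for large $n$ they satisfy {\bf (H)} with constants independent of $n$. Define $u_n$ like $u$, from these coefficients. By the standard theory of stochastic flows, $u_n$ is smooth in space with bounded derivatives and absolutely continuous in time, and it solves the backward Kolmogorov equation.

Subtract from $\varphi$ its value at the centre of the Gaussian and apply Theorem \ref{CMPZ}. This gives
\begin{equation}\label{un}
\|\nabla_{x_1}u_n(r)\|_\infty\le C_\varphi,\qquad \|\nabla^2_{x_1}u_n(r)\|_\infty\le C_\varphi(t-r)^{-1/2},
\end{equation}
and the same bounds for $u$. By It\^o's formula, \eqref{D0} holds for $u_n$ up to an error of at most
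$$
C_\varphi\big(\|\sigma^n-\sigma\|_\infty+\|b_0^n-b_0\|_\infty\big)\longrightarrow0.
$$
Apply this first to the solution with $b_1=0$, from an arbitrary starting point. It shows that $u_n\to u$ uniformly. By \eqref{un} and interpolation, $\nabla_{x_1}u_n(r)\to\nabla_{x_1}u(r)$ uniformly for each $r<t$. Now \eqref{D0} follows by dominated convergence.
\end{proof}

\begin{lemma}\label{Duh}
Let $v$ be bounded. For all $s<t$ and all $\bx,\by$,
\begin{equation}\label{DF}
p^v(s,\bx;t,\by)=p_0(s,\bx;t,\by)+\int_s^t\!\!\int p^v(s,\bx;r,\bz)\,v(r,\bz)\cdot k(r,\bz;t,\by)\,\dif\bz\dif r.
\end{equation}
For bounded Borel $\varphi$, the function $u(s):=P^v_{s,t}\varphi$ satisfies
\begin{equation}\label{DB}
u(s)=P^0_{s,t}\varphi+\int_s^tP^0_{s,r}(v\cdot\nabla_{x_1}u)(r)\,\dif r.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{Ito} with $\tau=\infty$ gives \eqref{DF} for almost every $\by$. Both sides are continuous in $\by$. For the integral, this follows from dominated convergence on $r\le t-\eps$, since the rest is $O(\sqrt\eps)$ uniformly in $\by$.

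Put $U_0(s):=P^0_{s,t}\varphi$ and $U_{j+1}(s):=\int_s^tP^0_{s,r}(v\cdot\nabla_{x_1}U_j)(r)\dif r$. By induction,
$$
\|\nabla_{x_1}U_j(s)\|_\infty\le C_v^{j+1}(t-s)^{\frac{j-1}2}\|\varphi\|_\infty/\Gamma(\tfrac{j+1}2).
$$
Induction with \eqref{DF} and Fubini's theorem also gives
$$
u(s)=\sum_{i\le j}U_i(s)+\int_s^tP^v_{s,r}(v\cdot\nabla_{x_1}U_j)(r)\dif r.
$$
Hence $u=\sum_jU_j$, which implies \eqref{DB}.
\end{proof}

\section{Weak well-posedness}

Fix $s$, and put $Q:=(s,s+T)\times\R^{2d}$ and $V:=|b_1|$. For an initial law $\mu$, let $\rho_0(t,\by):=\int p_0(s,\bx;t,\by)\mu(\dif\bx)$. For functions $\rho$ on $Q$, define
\begin{align*}
\cA_v\rho(t,\by)&:=\int_s^t\!\!\int\rho(r,\bz)\,v(r,\bz)\cdot k(r,\bz;t,\by)\,\dif\bz\dif r,\\
\bar\cA\rho(t,\by)&:=\int_s^t\!\!\int\rho(r,\bz)V(r,\bz)|k(r,\bz;t,\by)|\,\dif\bz\dif r.
\end{align*}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
We localize the total variation of the drift; for non-degenerate equations, compare \cite{XXZZ,DW25}. Let $\tau_j:=\inf\{t:\int_s^tV(r,\bX_r)\dif r\ge j\}$, so that $\tau_j\to\infty$ a.s. The measure
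$$
\nu_j(\dif r,\dif\bz):=V(r,\bz)\,\bP(r<\tau_j,\bX_r\in\dif\bz)\,\dif r
$$
has mass at most $j$. For $\varphi\ge0$, the left side of \eqref{D0} with $\tau=\tau_j$ is at least $\E[\varphi(\bX_t);t<\tau_j]$. Therefore $\E[\varphi(\bX_t);t<\tau_j]\le\int\varphi(\by)G_j(t,\by)\dif\by$, where
\begin{equation}\label{Gj}
G_j(t,\by):=\rho_0(t,\by)+\int_{\{r<t\}}|k(r,\bz;t,\by)|\,\nu_j(\dif r,\dif\bz).
\end{equation}
Since $\int|k(r,\bz;t,\by)|\dif\by\le C(t-r)^{-1/2}$, we have $G_j\in L^1(Q)$. So for almost every $t$, the measure $\bP(t<\tau_j,\bX_t\in\dif\by)$ has a density $\rho^j(t,\by)\le G_j(t,\by)$. Let $j\to\infty$.
\end{proof}

Suppose now that $\cN^+(V;\delta)\le N$. By Lemma \ref{Morrey}, $\cN^+(V;T)<\infty$. Choose $\beta>0$ with $N':=N+\e^{-\beta\delta}\cN^+(V;T)<1$, and put $\|\rho\|_V:=\int_Q\e^{-\beta(t-s)}V|\rho|$. Fubini's theorem and Lemma \ref{Morrey} give, for $\rho\ge0$,
\begin{equation}\label{contr}
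\|\bar\cA\rho\|_V\le N'\|\rho\|_V,\qquad\|\bar\cA\rho\|_{L^1(Q)}\le C_\beta\|\rho\|_V,\qquad\|\rho_0\|_V<\infty.
\end{equation}
Thus $\bar\rho:=\sum_{j\ge0}\bar\cA^j\rho_0$ satisfies $(1+V)\bar\rho\in L^1(Q)$.

\begin{proposition}\label{series}
Let $\cN^+(V;\delta)\le N$ and $|v|\le V$. For every weak solution with drift $b_0+v$ and initial law $\mu$, the measure $\bP(\bX_t\in\dif\by)\dif t$ on $Q$ has density $\rho=\sum_{j\ge0}\cA_v^j\rho_0$. In particular $\rho\le\bar\rho$.
\end{proposition}
\begin{proof}
Consider first $v=b_1$. In the notation above, $\|\rho^j\|_V\le j$, and \eqref{Gj} says that $\rho^j\le\rho_0+\bar\cA\rho^j$. Hence $\|\rho^j\|_V\le\|\rho_0\|_V/(1-N')$. By monotone convergence, $\|\rho\|_V<\infty$. So Lemma \ref{Ito} applies with $\tau=\infty$ and gives $\rho=\rho_0+\cA_v\rho$ almost everywhere. Iterate this identity; the remainder tends to zero in $L^1(Q)$ by \eqref{contr}. For general $v$, apply the same argument with $|v|$ in place of $V$, and note that $|\cA_v^j\rho_0|\le\bar\cA^j\rho_0$.
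\end{proof}

Let $v_n:=b_1\1_{\{V\le n\}}$, and let $\bX^n$ be the solution with drift $b_0+v_n$ starting from $(s,\bx)$.

\begin{lemma}\label{exist}
Suppose that for every $T$ there is a function $\bar\rho$ with $(1+V)\bar\rho\in L^1(Q)$ such that $p^{v_n}(s,\bx;\cdot)\le\bar\rho$ almost everywhere on $Q$, for all $n$. Then the laws of $\bX^n$ are tight, and every limit point is the law of a weak solution of \eqref{SDE}.
\end{lemma}
\begin{proof}
The process $\int_s^\cdot v_n(r,\bX^n_r)\dif r$ is the sum of an $m$-Lipschitz process and a process whose expected variation on $[s,s+T]$ is at most $\int_QV\1_{\{V>m\}}\bar\rho$. The latter tends to zero as $m\to\infty$, so these processes are tight. Since $\sigma$ is bounded and $B_0$ grows linearly, the $\bX^n$ are tight by Gronwall's inequality.

The occupation measure of a limit point $\bX$ is again dominated by $\bar\rho$. In particular $\E\int_s^{s+T}V(r,\bX_r)\dif r<\infty$. For $w\in C_c(\R^{1+2d};\R^d)$,
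$$
\E\int_s^{s+T}\big[|v_n-w|(r,\bX^n_r)+|b_1-w|(r,\bX_r)\big]\dif r\le\int_Q\big(|v_n-b_1|+2|b_1-w|\big)\bar\rho.
$$
The right side is small for a suitable $w$ and all large $n$. As $\sigma$ and $B_0$ are continuous in space, the martingale problem with test functions in $C_c^\infty$ passes to the limit. Its solutions are weak solutions \cite{SV79}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Existence follows from Proposition \ref{series} and Lemma \ref{exist}. By Proposition \ref{series} and continuity of paths, two solutions with the same initial time and law have the same one-time marginals.

The usual induction now applies. Suppose that the laws of $(\bX_{t_1},\dots,\bX_{t_m})$ agree for two solutions. Weight both probability measures by the same normalized bounded nonnegative function of this vector. After time $t_m$, this produces two weak solutions with the same initial law. Their marginals at $t_{m+1}$ agree, so the laws of $(\bX_{t_1},\dots,\bX_{t_{m+1}})$ agree.
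\end{proof}

\section{Heat kernel estimates}

Until Subsection \ref{limit}, $v$ is bounded, $\cN^-(|v|;\delta)\le N$, and $p:=p^v$. We prove estimates that do not depend on $\|v\|_\infty$. The bounds of Theorem \ref{CMPZ} for $p$ serve only to justify absorptions and limits. Let $T_0\in(0,T]$ and $n_0:=\lceil T_0/\delta\rceil$. Constants written $C'$ may depend on $n_0$ as well as on $\Theta,T,N$.

\subsection{Proof of the upper bound}

\begin{lemma}\label{diag}
On $\mD_\delta$ we have $p(s,\bx;t,\by)\le C(t-s)^{-2d}$.
\end{lemma}
\begin{proof}
Let $\rho(t,\by):=p(s,\bx;t,\by)$ and $A:=\sup_{0<t-s\le\delta}(t-s)^{2d}\|\rho(t)\|_\infty$, which is finite. Fix $t$ with $H:=t-s\le\delta$, and put $m:=s+H/2$. For $m\le s'<t'\le t$, \eqref{DF} and the Chapman--Kolmogorov equation give
$$
\rho(t',\by)=\int\rho(s',\bz)p_0(s',\bz;t',\by)\dif\bz+\int_{s'}^{t'}\!\!\int(\rho v)(r,\bz)\cdot k(r,\bz;t',\by)\dif\bz\dif r.
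$$
Since $\rho(s')$ is a probability density, the first term is at most $C\min\{(t'-s')^{-2d},AH^{-2d}\}$. Integrate over $s'\in[m,t']$, and put $E:=\sup_{m\le t'\le t}(t'-m)\|\rho(t')\|_\infty$. For any $\eps\in(0,1)$ we obtain
$$
E\le C\int_0^H\min\{a^{-2d},AH^{-2d}\}\dif a+NE\le CH^{1-2d}(\eps A+\eps^{-2d})+NE.
$$
As $E\ge\frac H2\|\rho(t)\|_\infty$, this gives $A\le C(\eps A+\eps^{-2d})$. Choose $\eps$ small.
\end{proof}

\begin{lemma}\label{tail}
For $0<t-r\le H\le T_0$ and $R\ge0$,
$$
\int\1_{\{|\mT_H(\theta_{t,r}\bz-\by)|\ge R\}}\,p(r,\bz;t,\by)\,\dif\bz\le C'\e^{-cR^2}.
$$
\end{lemma}
\begin{proof}
Let $n\ge n_0$, and take $\phi$ from \eqref{phi} with $I=[t-H,t]$ and $(t_0,\bx_0)=(t,\by)$. Fix $r_0\in I$. For $r'\in I\cap(r_0,r_0+h]$, set
$$
F(r',\bz'):=\int\e^{\phi(r_0,\bz)-\phi(r',\bz')}p(r_0,\bz;r',\bz')\dif\bz.
$$
By the first assertion of Lemma \ref{weight}, $F$ is bounded, and the same expression with $p_0$ in place of $p$ is at most $C$. So \eqref{DF} and \eqref{W-} give $\sup F\le C+\frac{1+N}2\sup F$. Hence $F\le C_*$ for some $C_*=C_*(\Theta,T,N)\ge1$.

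Use this at most $n$ times in the Chapman--Kolmogorov equation. Since $\phi(t,\by)=0$, we get $\int\e^{\phi(r,\bz)}p(r,\bz;t,\by)\dif\bz\le C_*^n$. The integral in the statement is therefore at most $C_*^n\e^{-\eta\sqrt nR}$. Take $n=n_0+\lceil\eps R^2\rceil$, with $\eps$ so small that $\eps\log C_*\le\eta\sqrt\eps/2$.
\end{proof}

\begin{proposition}\label{upper}
On $\mD_{T_0}$ we have $p\le C'g_\lambda$.
\end{proposition}
\begin{proof}
Let $\Phi(L)$ be the supremum of $(t-s)^{2d}p(s,\bx;t,\by)$ over the points of $\mD_{T_0}$ with $\ell\ge L$. Write $H=t-s$ and
\begin{equation}\label{CK}
p(s,\bx;t,\by)=\int p(s,\bx;r,\bz)p(r,\bz;t,\by)\dif\bz.
\end{equation}
With $r=s+H/(2n_0)$, Lemma \ref{diag} and Lemma \ref{tail} for $R=0$ give $\Phi(0)\le C'$.

Now let $\ell(s,\bx;t,\by)\ge L$, and take $r=s+H/(4c_0)^2$. If $|\mT_H(\theta_{t,r}\bz-\by)|<L/2$, then by \eqref{flow} and \eqref{scale},
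$$
L/2\le|\mT_H(\theta_{t,s}\bx-\theta_{t,r}\bz)|\le c_0|\mT_H(\theta_{r,s}\bx-\bz)|\le\tfrac14\ell(s,\bx;r,\bz).
$$
Split \eqref{CK} into these $\bz$ and the others. Lemma \ref{tail} yields
$$
\Phi(L)\le C'\Phi(2L)+C'\e^{-cL^2}.
$$
We iterate this for $L\ge1$. The remainder $(C')^j\Phi(2^jL)$ tends to zero by Theorem \ref{CMPZ}. Hence
$$
\Phi(L)\le\sum_{j\ge0}(C')^{j+1}\e^{-c4^jL^2}\le\e^{-cL^2}\sum_{j\ge0}(C')^{j+1}\e^{-c(4^j-1)}.
$$
The last series converges, and for $L<1$ we use $\Phi(L)\le\Phi(0)$.
\end{proof}

\subsection{Proof of the lower bound}

The next lemma transfers lower bounds from $p_0$ to $p$ for every $N<1$.

\begin{lemma}\label{pos}
For each $a_0>0$ there is $a_1=a_1(a_0,\Theta,N)>0$ such that, for all Borel $0\le f\le1$, all $0<t-s\le\delta$ and all $\by$,
$$
\int f(\bx)p_0(s,\bx;t,\by)\dif\bx\ge a_0\quad\Longrightarrow\quad\int f(\bx)p(s,\bx;t,\by)\dif\bx\ge a_1.
$$
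\end{lemma}
\begin{proof}
We work with bounded Borel functions on $(s,s+\delta]\times\R^{2d}$ and the supremum norm. On this space the operator $\cA:=\cA_v$ of Section 4 has norm at most $N$. Put $\eps:=(1-N)/2$. For a Borel function $m$ with $|m|\le1+\eps$, let
$$
F^m(t,\by):=\int f(\bx)p^{mv}(s,\bx;t,\by)\dif\bx.
$$
By \eqref{DF}, $F^m=F^0+\cA(mF^m)$. Since $N(1+\eps)\le1-\eps$, we have
\begin{equation}\label{Fm}
0\le F^m\le M,\qquad M=M(\Theta,N)\ge1.
\end{equation}
Fix a constant $\zeta\in[0,1]$. Put $F:=F^\zeta$ and $S:=(\mathrm{Id}-\zeta\cA)^{-1}\cA$, so that $\|S\|\le1/(2\eps)$. Then
\begin{equation}\label{res}
F^{\zeta+m}=F+S(mF^{\zeta+m})\qquad\text{whenever }|m|\le\eps.
\end{equation}

\emph{Step 1.} Let $|m|\le1$ and $0<a\le\eps$. Apply \eqref{res} twice with $\pm am$ in place of $m$, and use \eqref{Fm}:
$$
0\le F^{\zeta\pm am}\le F\pm aS(mF)+a^2M/(4\eps^2).
$$
Thus $|S(mF)|\le F/a+aM/(4\eps^2)$ at every point. At a given point take $a=\eps\sqrt{F/M}$, or let $a\to0$ if $F=0$ there. This proves the pointwise bound
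\begin{equation}\label{sqrt}
|S(mF)|\le2\eps^{-1}\sqrt{MF}\qquad\text{for all }|m|\le1.
\end{equation}

\emph{Step 2.} Let $\zeta'\in[0,1]$ with $|\zeta'-\zeta|\le\eps$. Put $G:=F^{\zeta'}$, and let $\Omega(a)$ be the supremum of $G$ on $\{F<a\}$, with $\sup\emptyset=0$. For $a\in(0,1]$, we can write $G\1_{\{F\ge a\}}=(M/a)mF$ with $0\le m\le1$. Also $G\1_{\{F<a\}}\le\Omega(a)$. By \eqref{res} and \eqref{sqrt},
$$
G\le F+\eps|SG|\le F+2M^{3/2}a^{-1}\sqrt F+\tfrac12\Omega(a).
$$
Taking the supremum over $\{F<a^4\}$ gives
$$
\Omega(a^4)\le(1+2M^{3/2})a+\tfrac12\Omega(a).
$$
Since $\Omega$ is nondecreasing and at most $M$, it follows that $\Omega(a)\to0$ as $a\to0$, at a rate depending only on $M$.

So a positive lower bound for $F^{\zeta'}$ at a point implies a positive lower bound for $F^\zeta$ at that point, depending only on the former bound and on $M$. We pass from $F^0$ to $F^1$ in $\lceil1/\eps\rceil$ such steps.
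\end{proof}

\begin{proposition}\label{lower}
On $\mD_{T_0}$ we have $p\ge g_{1/\lambda}/C'$.
\end{proposition}
\begin{proof}
We first show that for every $R>0$,
\begin{equation}\label{near}
p(s,\bx;t,\by)\ge c_R(t-s)^{-2d}\qquad\text{if }t-s\le\delta\text{ and }\ell(s,\bx;t,\by)\le R,
\end{equation}
where $c_R$ does not depend on $\delta$. Let $m=(s+t)/2$. Proposition \ref{upper} with $T_0=\delta$ has two consequences. First, $f:=C^{-1}(m-s)^{2d}p(s,\bx;m,\cdot)$ takes values in $[0,1]$. Second, $p(s,\bx;m,\cdot)$ gives mass at least $1/2$ to $\{\bz:\ell(s,\bx;m,\bz)\le C\}$. On this set, $\ell(m,\bz;t,\by)\le C(1+R)$. Hence $\int f(\bz)p_0(m,\bz;t,\by)\dif\bz$ is bounded below in terms of $R$. Lemma \ref{pos} and \eqref{CK} give \eqref{near}.

The rest is the classical chaining argument, as in \cite{DM10,CMPZ23}. Let $H=t-s\le T_0$ and $L=\ell(s,\bx;t,\by)$. Let $q$ be the $\R^d$-valued cubic polynomial with $q(s)=q'(s)=0$ and $(q'(t),q(t))=\by-\theta_{t,s}\bx$. Then $|q^{(i)}|\le CLH^{3/2-i}$ on $[s,t]$ for $i=0,1,2$. The curve $\zeta_r:=\theta_{r,s}\bx+(q'(r),q(r))$ joins $\bx$ to $\by$, and it solves
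$$
\dot\zeta_r=B_0(r,\zeta_r)+(w_r,0)\qquad\text{with }|w_r|\le CL/\sqrt H.
$$
Put $n:=n_0+\lceil L^2\rceil$, $h:=H/n$ and $t_j:=s+jh$. By Gronwall's inequality, $\ell(t_j,\zeta_{t_j};t_{j+1},\zeta_{t_{j+1}})\le CL/\sqrt n\le C$.

The sets $\Sigma_j:=\{\bz:|\mT_h(\bz-\zeta_{t_j})|\le1\}$ have volume $ch^{2d}$. By \eqref{flow}, $\ell(t_j,\bz;t_{j+1},\bz')\le C$ for $\bz\in\Sigma_j$ and $\bz'\in\Sigma_{j+1}$. Restrict the Chapman--Kolmogorov integrals to $\Sigma_1,\dots,\Sigma_{n-1}$ and use \eqref{near}. For some $c\in(0,1)$ this gives
$$
p(s,\bx;t,\by)\ge(ch^{-2d})^n(ch^{2d})^{n-1}\ge c^{2n}H^{-2d},
$$
which is the claim.
\end{proof}

\subsection{The gradient estimate}

\begin{proposition}\label{gradient}
If also $\cN^+(|v|;\delta)\le N$, then $|\nabla_{x_1}p|\le C'(t-s)^{-1/2}g_\lambda$ on $\mD_{T_0}$.
\end{proposition}
\begin{proof}
Let $H=t-s$, $L=\ell(s,\bx;t,\by)$ and $u(r,\bz):=p(r,\bz;t,\by)$. Take $\phi$ from \eqref{phi} with $I=[s,t]$, $(t_0,\bx_0)=(s,\bx)$ and $n=2n_0+\lceil C_1L^2\rceil$. For $r\in[s,s+h]$, \eqref{scale} and \eqref{flow} give
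$$
\ell(r,\bz;t,\by)^2\ge L^2-2c_0L|\mT_H(\theta_{s,r}\bz-\bx)|.
$$
So if $C_1=C_1(\Theta,T,N)$ is large enough, Proposition \ref{upper} yields $u\e^{-\phi}\le C'H^{-2d}\e^{-\lambda L^2}$ on $[s,s+h]\times\R^{2d}$.

Apply \eqref{DB} on $[r,r']$ with terminal value $u(r')$, and integrate over $r'\in[r,s+h]$:
$$
(s+h-r)u(r)=\int_r^{s+h}P^0_{r,r'}\big[u(r')+(s+h-r')(v\cdot\nabla_{x_1}u)(r')\big]\dif r'.
$$
Let $A$ be the supremum of $(s+h-r)|\nabla_{x_1}u|\e^{-\phi}$ on $[s,s+h]\times\R^{2d}$, which is finite. Differentiate in $x_1$ and use Lemma \ref{weight} with \eqref{W+}:
$$
A\le C'\sqrt h\,H^{-2d}\e^{-\lambda L^2}+\tfrac{1+N}2A.
$$
Since $\phi(s,\bx)=0$, we get $|\nabla_{x_1}u(s,\bx)|\le A/h\le C'\sqrt n\,H^{-1/2-2d}\e^{-\lambda L^2}$. Finally, absorb $\sqrt n\le C'(1+L)$ by halving $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(iii) and (iv)}\label{limit}

If $\cN^-(V;\delta)\le N$, then Propositions \ref{upper} and \ref{lower} give \eqref{G} for $p^{v_n}$, uniformly in $n$. By Lemma \ref{Morrey}, Lemma \ref{exist} applies with $\bar\rho=C'g_\lambda(s,\bx;\cdot)$. The estimates, integrated against nonnegative functions in $C_c(\R^{2d})$, pass to any limit point. This proves (iii).

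Suppose that also $\cN^+(V;\delta)\le N$, and fix $(s,\bx)$. By Proposition \ref{series} and dominated convergence, $p^{v_n}(s,\bx;r,\bz)$ converges for almost every $(r,\bz)$. For each $(t,\by)$, the integrand in \eqref{DF} is dominated by
$$
C'g_\lambda(s,\bx;r,\bz)V(r,\bz)|k(r,\bz;t,\by)|.
$$
This function is integrable: near $r=t$ because $\cN^-(V;\delta)<\infty$, and elsewhere by Lemma \ref{Morrey}. Hence $p^{v_n}$ converges at every point. The limit is a density of the unique solution and satisfies \eqref{G} everywhere. The bound of Proposition \ref{gradient}, integrated along segments in $x_1$, passes to the limit. This gives the local Lipschitz property and \eqref{Grad}.

If $V\in\Ko$, both conditions hold with $N=1/2$ for small $\delta$. \qed

\section{Sharpness}

\subsection{Proof of Theorem \ref{Char}}

If (a) holds, choose $\eps$ with $\eps\cN^-(V;\delta)\le1/2$ and apply Propositions \ref{upper} and \ref{lower}.

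Conversely, assume (b). Fix $(t,\by)$ and put $s=t-1$. Let
$$
v(r,\bz):=\min\{\eps V(r,\bz),n\}\,\frac{k(r,\bz;t,\by)}{|k(r,\bz;t,\by)|}
$$
where $s<r<t$ and $k\ne0$, and let $v:=0$ elsewhere. By (b), $c\le\int p^v(s,\bx;r,\bz)\dif\bx\le C$ for $s<r\le t$, with constants independent of $n,t,\by$. Integrating \eqref{DF} in $\bx$ gives
$$
C\ge c\int_{t-1}^t\int\min\{\eps V(r,\bz),n\}\,|k(r,\bz;t,\by)|\,\dif\bz\dif r.
$$
Letting $n\to\infty$, we obtain $\cN^-(V;1)\le C/(c\eps)$. \qed

\subsection{Proof of Theorem \ref{Counter}(a)}

The drift will not depend on $x_2$, so the velocity $Y=X^1$ solves an equation of the form
\begin{equation}\label{Y}
\dif Y_t=f(t,Y_t)\dif t+\sqrt2\,\dif W_t.
\end{equation}
For $f\ge0$ on $\R^2$, put
$$
\Gamma_\lambda(r,\xi):=|r|^{-1}\e^{-\lambda\xi^2/|r|},\qquad [f]_\lambda:=\sup_{\R^2}\,\Gamma_\lambda*f.
$$
Integrating out $x_2$ shows that $K^\pm_\lambda(f;1)$ and $K^{\rm st}_\lambda(f;1)$ are at most $C_\lambda[f]_\lambda$.

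We call $f$ a \emph{block} if $f=h\1_D$, where $h>0$ and $D\subset\R^2$ is compact with Lebesgue-null boundary. We will imitate a block by a travelling wave that has only two thirds of its mass. That a travelling wave changes the mean velocity of a diffusing particle is known as stochastic Stokes drift \cite{JL98,VdB99}.

\begin{lemma}\label{wave}
Let $f=h\1_D$ be a block and $L:=3/(2h)$. For $c>1/L$, let $\pi_c$ be the $L$-periodic function equal to $c$ on $[0,1/c]$ and to $0$ on $(1/c,L)$. Define the block $f_c(t,\xi):=\1_D(t,\xi)\pi_c(\xi-ct)$. As $c\to\infty$:
\begin{enumerate}[(1)]
\item $\|f_c\|_{L^1}\to\frac23\|f\|_{L^1}$;
\item $\limsup[f_c]_\lambda\le\frac23[f]_\lambda+A_\lambda$, where $A_\lambda$ depends only on $\lambda$;
\item from any fixed starting point, the solution of \eqref{Y} with drift $f_c$ converges in law to the solution with drift $f$.
\end{enumerate}
\end{lemma}
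\begin{proof}
As a function of $t$, $\pi_c(\xi-ct)$ has period $L/c$ and mean $1/L=2h/3$. Since $\partial D$ is null, $f_c\to\frac23f$ weakly as finite measures. This proves (1).

For (2), let $\omega(r)\in[0,1]$ be continuous, equal to $1$ for $|r|\le L^2/2$ and to $0$ for $|r|\ge L^2$. The kernel $(1-\omega)\Gamma_\lambda$ is continuous and vanishes at infinity. So its convolution with $f_c$ converges uniformly to its convolution with $\frac23f$, which is at most $\frac23[f]_\lambda$.

To bound $(\omega\Gamma_\lambda)*f_c$, note that the integral of $\pi_c(\xi-ct)$ over a time interval of length $\varrho$ is at most $\min\{c\varrho,\,c^{-1}+\varrho/L\}$. For $\varrho\le|r|\le2\varrho$, we have $\Gamma_\lambda\le\varrho^{-1}\e^{-\lambda\xi^2/(2\varrho)}$. These times therefore contribute at most
$$
C_\lambda\Big(\min\big\{c\sqrt\varrho,(c\sqrt\varrho)^{-1}\big\}+\sqrt\varrho/L\Big).
$$
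The sum over $\varrho=2^{-j}L^2$, $j\ge1$, is bounded in terms of $\lambda$ alone. This proves (2).

For (3) we use a corrector. Let $e_c:=(\e^{cL-1}-1)^{-1}$, and define the continuous $L$-periodic function
$$
\psi(\xi):=2+e_c-c\xi\ \text{ on }[0,1/c],\qquad\psi(\xi):=1+(1+e_c)\e^{c(\xi-L)}\ \text{ on }[1/c,L].
$$
Then $\psi\ge1$ and $\psi'=-c+(c-\pi_c)\psi$ almost everywhere. The mean $m$ of $\psi$ satisfies
$$
h_c:=c(m-1)=(\tfrac32+e_c)/L\longrightarrow h.
$$
Let $\chi(\xi):=\int_0^\xi(\psi-m)$. It is periodic, belongs to $W^{2,\infty}$, and satisfies $\|\chi\|_\infty\le2L(m-1)\to0$. For $\iota\in\{0,1\}$,
$$
\chi''+(\iota\pi_c-c)\chi'=h_c-\pi_c\big((1-\iota)\psi+\iota m\big).
$$

We may take the starting time to be $0$. Write the solution with drift $f_c$ as $Y^c=Y_0+A^c+\sqrt2W$. Put $\Xi_t:=Y^c_t-ct$ and $\iota_t:=\1_D(t,Y_t^c)$, and define the nondecreasing process
$$
Z_t:=\int_0^t\pi_c(\Xi_r)\big((1-\iota_r)\psi(\Xi_r)+\iota_rm\big)\dif r.
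$$
Then $\dif A^c_t=m^{-1}\iota_t\,\dif Z_t$. By It\^o's formula,
$$
Z_t=h_ct+\chi(\Xi_0)-\chi(\Xi_t)+M_t,\qquad M_t:=\sqrt2\int_0^t\chi'(\Xi_r)\dif W_r.
$$
Hence $\E Z_t\le h_ct+2\|\chi\|_\infty$. It\^o's formula for $\chi^2$ now gives
$$
\E\langle M\rangle_t\le\|\chi\|_\infty^2+2\|\chi\|_\infty(h_ct+\E Z_t)\longrightarrow0.
$$
So $Z_t\to ht$ locally uniformly, in probability.

The increments of $A^c$ lie between $0$ and those of $Z$, so the pairs $(A^c,W)$ are tight. For any limit point $(A,W)$, the process $W$ is a Brownian motion in the joint filtration, and $0\le\dot A\le h$. Put $Y=Y_0+A+\sqrt2W$. By Skorokhod's representation, $\dot A_t=h$ while $(t,Y_t)$ is in the interior of $D$, and $\dot A_t=0$ while it is outside $D$. By Girsanov's theorem, $(t,Y_t)$ spends no time in $\partial D$. Thus $Y$ solves \eqref{Y} with the bounded drift $f$, and (3) follows from weak uniqueness.
\end{proof}

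We now imitate a supercritical drift of Peano type (compare \cite{CM22}), one time scale at a time. Put $t_j:=16^{-j}$ and $a_j:=2^{-j}$. Let $o_j$ be the oscillation of $\sqrt2W$ on $[0,t_j]$. The numbers $\eps_j:=2^{-j}+\bP(o_j\ge a_{j+2})$ are summable, because $a_{j+2}/\sqrt{t_j}=2^{j-2}$.

\emph{Step 1: one scale.} For $j\ge1$, consider the block $h_j\1_{D_j}$, where
$$
D_j:=[t_{j+1},t_j]\times[a_{j+2},a_{j-1}],\qquad h_j:=a_{j-1}/(t_j-t_{j+1}).
$$
Start \eqref{Y} from $(t_{j+1},a_{j+1})$. On $\{o_j<a_{j+2}\}$, the solution stays above $a_{j+2}$ until time $t_j$. It must reach $a_{j-1}$, since otherwise it would receive the total drift $a_{j-1}$. It therefore ends above $a_j$. So
\begin{equation}\label{push}
\bP\big(Y_{t_j}>a_j\mid Y_{t_{j+1}}=a_{j+1}\big)>1-\eps_j.
\end{equation}
By Lemma \ref{wave}(3) and the portmanteau theorem, \eqref{push} persists when a block $f$ is replaced by $f_c$ with $c$ large. For large $c$ we also have $\|f_c\|_{L^1}\le\frac34\|f\|_{L^1}$ and $[f_c]_{1/i}\le\frac23[f]_{1/i}+A_{1/i}+1$ for $i=1,\dots,j$. After finitely many replacements we obtain a block $f^j$, supported in $D_j$, which satisfies \eqref{push} and
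$$
\|f^j\|_{L^1}\le2^{-j}t_{j+2},\qquad[f^j]_{1/i}\le3A_{1/i}+4\quad(i=1,\dots,j).
$$
In particular, $\sup_j[f^j]_\lambda<\infty$ for every $\lambda>0$.

\emph{Step 2: the drift.} Let $b:=\sum_{j\ge1}f^j\1_{\{t_{j+1}<t\le t_j\}}$. It is bounded on $\{t\ge t_j\}$ for each $j$. A given time $t$ is within distance $t_{j+2}$ of $[t_{j+1},t_j]$ for at most two indices $j$. Every other index contributes at most $\|f^j\|_{L^1}/t_{j+2}\le2^{-j}$ to $\Gamma_\lambda*b(t,\xi)$. Hence $[b]_\lambda<\infty$ for all $\lambda$.

\emph{Step 3: both Gaussian bounds fail.} The solution from $(t_{j+1},a_{j+1})$ is unique. By \eqref{push}, with probability tending to one, its velocity increases by more than $a_{j+1}=2^{j-1}\sqrt{t_j}$ within a time less than $t_j$. The upper bound in \eqref{G} would force this probability to tend to zero. The lower bound would keep it away from one.

\emph{Step 4: two solutions from the origin.} For $t>0$, the drift vanishes below the curve $\xi=t^{1/4}/4$. By the law of the iterated logarithm, $\sqrt2W$ solves the equation up to an a.s.\ positive stopping time. After that time the drift is bounded, given the past, so Girsanov's theorem extends it to a global weak solution. For this solution, $Y_{t_j}<a_j$ for all large $j$, almost surely.

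Next, let $Y^n$ start from $(t_n,a_n)$. Write $Y^n_t=a_n+A^n_t+\sqrt2(W_t-W_{t\wedge t_n})$, with $A^n=0$ on $[0,t_n]$. One-dimensional diffusions are stochastically monotone in their starting point. So the Markov property and \eqref{push} give
\begin{equation}\label{fast}
\bP\big(Y^n_{t_j}\ge a_j\text{ for all }J\le j\le n\big)\ge1-\sum_{j\ge J}\eps_j.
\end{equation}
Before time $t_j$ the drift vanishes above $a_{j-1}$, so $A^n_{t_j}\le a_{j-1}+2o_j$. After time $t_j$, the $A^n$ are uniformly Lipschitz. Since they are nondecreasing, the pairs $(A^n,W)$ are tight.

Let $(A,W)$ be a limit point, and put $Y=A+\sqrt2W$. On $\{t>0\}$, $b$ is locally constant outside a closed null set. As at the end of the proof of Lemma \ref{wave}, it follows that $\dot A_t=b(t,Y_t)$ for almost every $t>0$. Since $A$ is continuous and nondecreasing with $A_0=0$, the process $Y$ is a weak solution from the origin. By \eqref{fast}, $Y_{t_j}\ge a_j$ for all large $j$, almost surely. So the two solutions have different laws. \qed

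\subsection{Proof of Theorem \ref{Counter}(b)}

We put the singularity on a trajectory of the flow with nonzero velocity:
$$
b(t,\bx):=t^{-3/5}\,\mathrm{sgn}(x_1-1)\,\1_{\{0<t\le1,\ |x_2-t|\le t^{13/10}\}},\qquad\gamma:=21/20.
$$
Let $Z$ be a centred Gaussian variable with variance $1/(2\lambda)$, and write $u=t\pm r$. The integral defining $K^{\rm st}_\lambda(|b|^\gamma;1)$ is at most a constant times
$$
\E\int_0^1r^{-1/2}u^{-0.63}\,\1_{\{0<u\le1,\ |x_2+r^{3/2}Z-u|\le u^{1.3}\}}\,\dif r.
$$
Where $|Z|\sqrt r>1/3$, we have $r^{-1/2}\le3|Z|$. This part is at most $3\E|Z|\int_0^1u^{-0.63}\dif u$.

On the interval where $|Z|\sqrt r\le1/3$, the map $r\mapsto x_2+r^{3/2}Z-u$ has derivative of modulus at least $1/2$. So the admissible $r$ in this interval with $u\in(2^{-j-1},2^{-j}]$ form a set of measure at most $4\cdot2^{-1.3j}$. The integral of $r^{-1/2}$ over such a set is at most $4\cdot2^{-0.65j}$. Hence this part is at most $C\sum_j2^{(0.63-0.65)j}<\infty$. These bounds are uniform in $(t,\bx)$, so $K^{\rm st}_\lambda(|b|^\gamma;1)<\infty$.

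On the other hand, start from $(1,0)$ at time $0$, and set
$$
X^{1,\pm}_t:=1\pm\tfrac52t^{2/5}+\sqrt2W_t,\qquad X^{2,\pm}_t:=\int_0^tX^{1,\pm}_r\dif r.
$$
Almost surely, $X_t^{2,\pm}=t+O(t^{7/5})$, and $\pm(X^{1,\pm}_t-1)>0$ for small $t>0$. So both processes solve \eqref{SDE} up to a positive stopping time, and they extend to weak solutions as in Step 4. Their marginals are absolutely continuous for almost every $t$, by Theorem \ref{Main}(i). As $t\to0$, $(X^{1,\pm}_t-1)/\sqrt t\to\pm\infty$ almost surely. Hence their laws differ, and neither satisfies the upper bound in \eqref{G}. A translation in time moves the example to any starting time $s>0$. \qed

\end{document}
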